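# Maps that take lines to circles: an elementary proof of Timorin's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Timorin proved that an analytic diffeomorphism between domains in $\mathbb{RP}^4$ and $S^4$ that takes lines to circles is a central projection or a restriction of a quaternionic Hopf fibration. We give a short, self-contained proof that uses no integrability conditions and only two derivatives of the map. The same argument shows that, in all dimensions $3\le m\le n$, an immersion of a domain of $\mathbb{RP}^m$ into $S^n$ that takes lines to circles is a central projection or a quadratic map.

## 1. Introduction

Let $S=S^n$ be the unit sphere in $\mathbb R^{n+1}\subset\mathbb{RP}^{n+1}$. Its circles and 2-spheres are its sections by 2-planes and 3-planes. A *conformal chart* identifies $S$ with $\mathbb R^n\cup\{\infty\}$ by a stereographic projection, possibly composed with a Möbius transformation. In suitable homogeneous coordinates, $w\in\mathbb R^n$ is then the point $[1:w:|w|^2]$.

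Let $U\subset\mathbb{RP}^m$ be open. A map $f:U\to S$ *takes lines to circles* if it maps every line segment in $U$ into a circle. There are three standard examples.

* **Classical projections.** Let $\pi$ be the projection from a point $O\in\mathbb{RP}^{n+1}$ to a hyperplane $\Pi\not\ni O$. We call $f$ a classical projection if $O\notin f(U)$ and $\pi\circ f$ is the restriction of a projective embedding $\iota:\mathbb{RP}^m\to\Pi$. Thus $f(x)$ is obtained by projecting $\iota(x)$ from $O$ to the sphere.
* **Quadratic maps.** These are the maps $\mathbb{RP}^m\to S$ whose homogeneous coordinates are quadratic forms with no common nonzero real root.
* **Hopf fibrations.** The left and right quaternionic Hopf fibrations $\mathbb{RP}^7\to S^4=\mathbb H\cup\{\infty\}$ send $[y:z]$, where $y,z\in\mathbb H$, to $y^{-1}z$ and $zy^{-1}$. They are quadratic maps. A *restriction* of one is its composition with a projective embedding $\mathbb{RP}^4\to\mathbb{RP}^7$, in some conformal chart.

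In each example the image of a line lies in a 2-plane, hence in a circle.

**Theorem 1.** *Let $U\subset\mathbb{RP}^4$ be open and connected, and let $f:U\to S^4$ be a local diffeomorphism of class $C^2$ that takes lines to circles. Then $f$ is a classical projection, or it agrees on $U$ with a restriction of a left or right quaternionic Hopf fibration.*

**Theorem 2.** *Let $3\le m\le n$, let $U\subset\mathbb{RP}^m$ be open and connected, and let $f:U\to S^n$ be a $C^2$ immersion that takes lines to circles. Then $f$ is a classical projection or the restriction of a quadratic map.*

### Previous results

Khovanskii [2] and Izadi [1] showed that only classical projections occur for $m=n=2$ and $m=n=3$, respectively. For analytic diffeomorphisms, Theorem 1 is the main theorem of Timorin [7], where connectedness is implicit. (I refer throughout to the arXiv version.) His proof is the only one I know. It has two parts.

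The first part is in [4]. It finds the possible 2-jets of $f$, using a fourth-order Taylor expansion on the complex null cone and the relation between quaternionic structures and the rulings of a complex quadric. The second part is in [7]. It regards the answer as a nonlinear system of partial differential equations and derives two successive integrability conditions. It then solves for the admissible 3-jets, realizes them by examples, and concludes by uniqueness.

The problem in arbitrary dimensions is posed in [5]. In [6] it is shown that the lines through one point go to the same circles as under some fractional quadratic map; this does not determine $f$ itself. For maps from a plane to $\mathbb{RP}^3$ that take lines to plane curves, a related alternative between a common centre and rationality is proved in [8].

### What is new

The main contribution is the proof, which rests on one geometric alternative.

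1. *The circles of some two intersecting lines do not lie on a 2-sphere.* Then the equation $X^2+Y^2=r^2$ of a circle directly forces $f$ to be quadratic (§3). In dimension 4, two quaternion identities turn this into the Hopf formula (§4).
2. *The circles of any two intersecting lines lie on a 2-sphere.* Then, by elementary incidence geometry, the planes of all the circles have a common point. This is the centre of projection (§5).

This replaces both parts of the earlier proof. There is no nonlinear differential system, no complexification and no matching of jets. To my knowledge, Theorem 2 and the sufficiency of $C^2$ regularity are also new.

No result from the references is assumed. The idea of inverting at the image of a base point comes from [4]. So do the statement of Lemma 5 and the final division in its proof (see [4, Lemma 5.2]). Lemmas 6 and 7 are classical, and their short proofs are included.

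## 2. The lines through one point

Let $f$ be as in Theorem 2. Until §6 we work on a convex open set $D\subset U$, contained in an affine chart $\mathbb R^m$, on which $f$ is injective. A *chord* is a nonempty intersection of $D$ with a line. The image of a chord $\lambda$ lies on a unique circle $C_\lambda$. Let $E_\lambda\subset\mathbb{RP}^{n+1}$ be the plane of this circle.

Given $a\in D$, choose *coordinates adapted to $a$* as follows. Put $a=0$, take a conformal chart with $f(0)=0$, and use $df_0$ to identify $\mathbb R^m$ with a subspace of the Euclidean space $\mathbb R^n$. Then
$$f(x)=x+B(x)+o(|x|^2),$$
where $B:\mathbb R^m\to\mathbb R^n$ is homogeneous quadratic. Let
$$g=f/|f|^2$$
be the composition of $f$ with the inversion exchanging $0$ and $\infty$. Since $f$ is injective, $g$ is a $C^2$ map $D\setminus\{0\}\to\mathbb R^n$. It takes segments into circles or straight lines.

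**Lemma 3.**

(a) *The map $g$ takes the punctured chord through $0$ in the direction $x$ into the straight line $\ell_x=B(x)/|x|^2+\mathbb Rx$. Consequently*
$$|x|^2g(x)=\rho(x)\,x+B(x),\tag{1}$$
*where $\rho$ is a real $C^2$ function on $D\setminus\{0\}$ and $\rho(x)\to1$ as $x\to0$.*

(b) *There is a nonempty open set of linearly independent pairs $(x,y)\in D^2$ for which $g([x,y])$ is not contained in a straight line. In particular, some circle $C_\lambda$ misses $f(a)$.*

*Proof.* (a) The circle of this chord passes through $f(0)$, so inversion turns it into a straight line. As $t\to0$, the point
$$g(tx)=\frac{tx+t^2B(x)+o(t^2)}{t^2|x|^2+o(t^2)}$$
goes to infinity along this line, while modulo $\mathbb Rx$ it tends to $B(x)/|x|^2$. Hence the line is $\ell_x$. This gives (1) with $\rho=\langle g,x\rangle-\langle B,x\rangle/|x|^2$, which is $C^2$ and tends to $1$.

(b) Take three distinct points $x_1,x_2,x_3$ on a line missing $0$. Their inverses $x_j/|x_j|^2$ lie on a round circle, so they are not collinear. As $\varepsilon\to0$ we have $\varepsilon g(\varepsilon x_j)\to x_j/|x_j|^2$. So for small $\varepsilon>0$ the points $g(\varepsilon x_j)$ are not collinear. This persists when a segment containing the points $\varepsilon x_j$ is moved slightly. ∎

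## 3. The quadratic case

**Proposition 4.** *Suppose that the planes $E_\lambda,E_\mu$ of two chords through a point $a\in D$ do not lie in a common 3-plane. Then, in coordinates adapted to $a$, there are a homogeneous quadratic map $\Gamma:\mathbb R^m\to\mathbb R^n$ and a polynomial $Q$ of degree at most $2$ such that*
$$|x+\Gamma(x)|^2=|x|^2Q(x),\qquad f(x)=[\,Q(x):x+\Gamma(x):|x|^2\,]\quad(x\in D).\tag{2}$$
*In particular, $f|_D$ is the restriction of a quadratic map.*

*Proof.* Call a pair $(x,y)\in D^2$ *skew* if
$$x\wedge y\wedge\bigl(|y|^2B(x)-|x|^2B(y)\bigr)\ne0,$$
that is, if $\ell_x$ and $\ell_y$ are skew lines. The circles $C_\lambda$ and $C_\mu$ do not lie on a 2-sphere, so inversion turns them into skew lines. Thus the displayed polynomial is not identically zero, and skew pairs are dense in $D^2$.

**Step 1: $\rho$ is affine on $[x,y]$ for every skew pair.** Put $z=x+t(y-x)$ for $0\le t\le1$, and $N=|z|^2$. In this step, "quadratic" means "polynomial in $t$ of degree at most 2".

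By skewness, some linear functional $\varphi$ on $\mathbb R^n$ vanishes at $x$ and $y$ and takes different values at $B(x)/|x|^2$ and $B(y)/|y|^2$. By (1),
$$\varphi(g(z))=\varphi(B(z))/N,\tag{3}$$
and this function of $t$ is not constant.

If $g([x,y])$ lies on a round circle with centre $c$ and radius $r$, write
$$g(z)=c+X(t)e_1+Y(t)e_2,\qquad X^2+Y^2=r^2,$$
with $e_1,e_2$ orthonormal and chosen so that $\varphi(e_2)=0$. If it lies on a straight line, write $g(z)=c+X(t)e_1$. In both cases (3) shows that $\varphi(e_1)\ne0$ and that $NX$ is quadratic.

In the round case $NY$ is quadratic too. Indeed, the wedge product of (1) with $z$ gives
$$NY\,(z\wedge e_2)=z\wedge\bigl(B(z)-Nc-NXe_1\bigr).$$
The right side is polynomial in $t$. The polynomial $z\wedge e_2$ is not identically zero, because $x$ and $y$ are independent. So $NY$ is a rational function of $t$. Its square
$$(NY)^2=r^2N^2-(NX)^2$$
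is a polynomial of degree at most 4. A rational function with such a square is quadratic.

In both cases, therefore, $\rho(z)z=Ng(z)-B(z)$ is quadratic. Its coordinates in the basis $x,\ y-x$ are $\rho(z)$ and $t\rho(z)$. Both are quadratic, so $\rho(z)$ is affine in $t$.

**Step 2: the numerator.** By Step 1, the Hessian of $\rho$ satisfies $d^2\rho_x(y-x,y-x)=0$ for a dense set of pairs. By continuity it vanishes on the connected set $D\setminus\{0\}$. So $\rho=1+l$ with $l$ linear. Put $\Gamma(x)=B(x)+l(x)x$. Then (1) becomes
$$|x|^2g(x)=x+\Gamma(x).$$

**Step 3: the denominator.** Consider the rational function
$$Q=|x|^2|g|^2=|x+\Gamma|^2/|x|^2.$$
For $(x,y)$ in the open set of Lemma 3(b), the image $g([x,y])$ lies on a round circle. So $|g-c|^2=r^2$ on $[x,y]$ for some $c$ and $r$, that is,
$$Q(z)=2\langle c,z+\Gamma(z)\rangle+(r^2-|c|^2)|z|^2\qquad(z\in[x,y]).$$
Hence $d^3Q_x(v,v,v)=0$ for a nonempty open set of pairs $(x,v)$. Since $Q$ is rational, this holds identically, and $Q$ is a polynomial of degree at most 2. The lowest terms of $|x+\Gamma|^2=|x|^2Q$ give $Q(0)=1$. As $f=[\,|g|^2:g:1\,]$ away from $0$, we obtain (2).

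Finally, the homogenized forms $s^2Q(x/s)$, $sx+\Gamma(x)$ and $|x|^2$ vanish simultaneously only at $(s,x)=0$. So they define a quadratic map $\mathbb{RP}^m\to S$. ∎

## 4. The Hopf formula in dimension 4

In this section $m=n=4$, and we identify $\mathbb R^4$ with $\mathbb H$. Comparing homogeneous parts in (2) shows that $|x|^2$ divides both $\langle x,\Gamma\rangle$ and $|\Gamma|^2$.

**Lemma 5.** *Let $\Gamma:\mathbb H\to\mathbb H$ be a homogeneous quadratic map such that $|x|^2$ divides $\langle x,\Gamma\rangle$ and $|\Gamma|^2$. Then $\Gamma=L(x)\,x$ or $\Gamma=x\,L(x)$ for some $\mathbb R$-linear map $L:\mathbb H\to\mathbb H$.*

*Proof.* We compute with $\mathbb H$-valued polynomials in the four real coordinates of $x$, and write $\equiv$ for congruence modulo $|x|^2$. We use the identities
$$u\bar wu=2\langle u,w\rangle u-|u|^2w,\qquad 4\operatorname{Re}u=u-iui-juj-kuk.$$
The first is $u\bar w+w\bar u=2\langle u,w\rangle$ multiplied by $u$ on the right. The second is checked on $1,i,j,k$.

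The first identity gives $\Gamma\bar x\Gamma\equiv0$, and $\bar xh\bar x\equiv2\langle x,h\rangle\bar x$ for every constant $h\in\mathbb H$. Put $\alpha=\Gamma\bar x$ and $\beta=\bar x\Gamma$. Then
$$\alpha h\beta=\Gamma(\bar xh\bar x)\Gamma\equiv2\langle x,h\rangle\,\Gamma\bar x\Gamma\equiv0\qquad\text{for all }h\in\mathbb H.$$

Apply the second identity to $u=\alpha,\ i\alpha,\ j\alpha,\ k\alpha$. It expresses each real coordinate of $\alpha$ as a sum of terms $h'\alpha h$ with constant $h',h$. Hence the product of any real coordinate of $\alpha$ with $\beta$ is $\equiv0$. The real polynomial $|x|^2$ is irreducible, so $\alpha\equiv0$ or $\beta\equiv0$.

In the first case $\Gamma\bar x=|x|^2L$, where $L$ is linear by degree. Multiplying by $x$ on the right gives $\Gamma=Lx$. The second case gives $\Gamma=xL$ in the same way. ∎

In either case of the lemma, (2) gives $Q=|1+L|^2$. Hence the map $f=(x+\Gamma)/Q$ is
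$$f(x)=\bigl(1+\overline{L(x)}\bigr)^{-1}x\qquad\text{or}\qquad f(x)=x\bigl(1+\overline{L(x)}\bigr)^{-1}.\tag{4}$$
This is the left or right Hopf fibration composed with the projective embedding $[s:x]\mapsto[\,s+\overline{L(x)}:x\,]$.

## 5. The classical case

We need two classical facts. The second is a smooth local form of Möbius's theorem on collineations [3].

**Lemma 6.** *Let $d\ge1$. Suppose that any two members of a family of $d$-planes in projective space lie in a common $(d+1)$-plane, and that the whole family spans a subspace of dimension greater than $d+1$. Then the intersection of all the members is a $(d-1)$-plane.*

*Proof.* Write $\vee$ for the span. Take distinct members $A_1,A_2$. They meet in a $(d-1)$-plane $K$. A member $M$ that does not contain $K$ meets $A_1$ and $A_2$ in two different hyperplanes of $M$, so $M\subset A_1\vee A_2$.

Choose a member $A_3\not\subset A_1\vee A_2$. It must contain $K$, so $A_1\cap A_3=K$. A member not containing $K$ would now lie in $(A_1\vee A_2)\cap(A_1\vee A_3)=A_1$. It would then equal $A_1$, which does contain $K$. So every member contains $K$. ∎

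**Lemma 7.** *A $C^2$ immersion $h:D\to\mathbb{RP}^n$ that takes chords into lines agrees near each point with a projective embedding.*

*Proof.* Choose affine coordinates in which the point is $0$, $\mathbb R^m\subset\mathbb R^n$, and $h(x)=x+o(|x|)$. Each line through $0$ is mapped into itself. So on a small punctured ball $h(x)=x/\sigma(x)$, where $\sigma$ is $C^2$ and tends to $1$ at $0$.

Let $x,y$ be independent vectors in this ball. The vectors $(\sigma(z),z)$, for $z\in[x,y]$, are homogeneous coordinates of collinear points. They span a two-dimensional space, which projects isomorphically onto the span of $x$ and $y$. Thus $\sigma$ agrees on $[x,y]$ with a linear function. As in Step 2 above, $\sigma$ is affine. So $h(x)=[\sigma(x):x]$ is a projective embedding. ∎

**Proposition 8.** *Suppose that $E_\lambda$ and $E_\mu$ lie in a common 3-plane whenever the chords $\lambda$ and $\mu$ meet. Then near each point of $D$ the map $f$ is analytic and is a classical projection.*

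*Proof.* Fix $x\in D$ and consider the planes $E_\lambda$ with $\lambda\ni x$. They contain the tangent lines of the circles $C_\lambda$ at $f(x)$, and these lines fill an $m$-plane tangent to $S$. They also contain other points of $S$, which lie outside that $m$-plane. So their span has dimension at least $m+1\ge4$. By Lemma 6, their intersection is a line $K_x$. It passes through $f(x)$.

Any two lines $K_x,K_y$ are coplanar, since both lie in $E_\lambda$ for a chord $\lambda$ through $x$ and $y$. No plane contains all the $K_x$, since it would contain $f(D)$ and hence every $E_\lambda$. By Lemma 6 again, the lines $K_x$ have a common point $O$. Thus **every plane $E_\lambda$ contains $O$**.

We have $O\notin f(D)$. Indeed, if $O=f(a)$, then every circle $C_\lambda=E_\lambda\cap S$ passes through $f(a)$, contrary to Lemma 3(b). Moreover, the line $K_x$, which joins $O$ to $f(x)$, is not tangent to $S$. Otherwise it would be the tangent line at $f(x)$ of every $C_\lambda$ with $\lambda\ni x$, whereas these tangent lines fill an $m$-plane.

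Let $\pi$ be the projection from $O$ to a hyperplane $\Pi\not\ni O$. By the last paragraph, $\pi|_S$ is an analytic local diffeomorphism at each point of $f(D)$. So $\pi\circ f$ is a $C^2$ immersion, and it takes each chord $\lambda$ into the line $E_\lambda\cap\Pi$. By Lemma 7 it is locally a projective embedding $\iota$. Hence, locally, $f=(\pi|_S)^{-1}\circ\iota$ is an analytic classical projection. ∎

## 6. Proof of Theorems 1 and 2

Every point of $U$ has a neighbourhood $D$ as in §2, and either Proposition 4 or Proposition 8 applies to it. In both cases $f$ is analytic on $D$. So $f$ is analytic on the connected set $U$. Now fix one such $D$.

Suppose Proposition 4 applies. Then $f$ agrees on $D$ with a quadratic map. If $m=n=4$, then by (4) it agrees there with a restriction of a Hopf fibration. These maps are analytic on all of $\mathbb{RP}^m$, so the agreement holds on $U$.

Suppose Proposition 8 applies. Then there are a point $O$, a hyperplane $\Pi\not\ni O$ and a projective embedding $\iota:\mathbb{RP}^m\to\Pi$ such that $O$, $\iota(x)$ and $f(x)$ are collinear on a nonempty open set. Collinearity is an analytic condition, so it holds on $U$. In particular, the plane of every image circle contains $O$, and Lemma 3(b) again gives $O\notin f(U)$. Therefore $\pi\circ f=\iota$ on $U$, and $f$ is a classical projection. ∎

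**Remark on conventions.** In [7], classical projections are described inside $\mathbb R^5$ rather than its projective completion. Our conclusion can be put in that form. A Möbius transformation moves $O$ to a finite point, and $\Pi$ may be replaced by any hyperplane missing $O$. A projective embedding into $\mathbb R^5$ can be finite on all of $U$ only if $U$ misses some hyperplane $W\subset\mathbb{RP}^4$. In that case choose $\Pi$ to be a finite hyperplane parallel to $O\vee\iota(W)$. The resulting embedding then maps $U$ into $\mathbb R^5$. For other $U$, the points at infinity of $\Pi$ must be allowed in any formulation.
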